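\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\w}{\wedge}
\newcommand{\dr}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\wt}{\widetilde}

\begin{document}

\centerline{\bf\large MODIFICATIONS OF THE EINSTEIN EQUATIONS}
\medskip
\centerline{\bf\large BY FERMION FIELDS. A CLASSIFICATION}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

Fermion fields and tetrad fields together are sections of a composite spinor
bundle $S\to\Si\to X^4$. Sardanashvily proposed, on the basis of one
Lagrangian density, that fermions deform the gravitational constraints and so
modify the Einstein equations. We determine all generally covariant
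modifications of second order. For any number of spinor fields, we find every
generally covariant Lagrangian density whose field equations are of second
order and whose fermion equations contain only first derivatives of the
fermion fields. No polynomial ansatz and no bound on the order of the density
are assumed. If the fermion equations are also free of curvature, the
Einstein tensor can change in one way only. It is replaced by the double dual
of the Riemann tensor contracted with a symmetric tensor $Q$, algebraic in
the fermion fields. A polynomial tensor $Q$ occurs if and only if it has no
quadratic part. Thus the modification starts exactly at fourth order in the
fermion fields, and it exists already for one Weyl field. The tensor $Q$ also
governs the gravitational constraint and the characteristic cone of
gravitational waves.

\section{Introduction}

A spinor bundle over a world manifold $X^4$ is defined only after a
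gravitational field has been chosen. A variational principle for both fields
therefore lives on the composite bundle
\[
S\to\Si\to X^4,
\]
where $\Si$ is the quotient of the linear frame bundle by the connected
Lorentz group, and $S\to\Si$ is a vector bundle with the structure group
$L_s=SL(2,\mathbb C)$ and a standard fibre $V$ \cite{sard,sard2,bg,mn}.

In \cite{sard}, Sardanashvily applied the multimomentum Hamiltonian formalism
to this fermion-gravitation complex. He took the sum of the Hilbert-Einstein
density and a density of the Dirac type. He found that the tetrad momenta,
which vanish in pure gravity, are tied to the spin current $J^\lambda_{ab}$,
and he concluded that the Einstein equations acquire the term
\begin{equation}
\tfrac12J^\lambda_{ab}D_\lambda A^{ab}{}^c_\mu, \qquad
A^{ab}{}^c_\mu=\tfrac12(\eta^{ca}e^b_\mu-\eta^{cb}e^a_\mu). \label{old}
\end{equation}
His density, however, contains a connection on $\Si$ which is not varied. The
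term (\ref{old}) disappears when the Levi-Civita derivative acts on all
indices of $A$. Covariant treatments of the Dirac density give the ordinary
Einstein equations with the Belinfante-Rosenfeld source \cite{bg,mn,mat}.
This leaves the question of whether a generally covariant fermion theory can
modify the Einstein equations, and in which ways.

Without matter, the answer is Lovelock's theorem \cite{lov}. For one scalar
field, it is Horndeski's theorem \cite{horn}. For spinors, the closest result
known to us is due to Anderson \cite{and}. He proved, for scalars, vectors
and two-component spinors, that general assumptions on the field equations
force the density to split into a gravitational part and a matter part. Later
lists of fermion couplings are limited to low orders in the coupling constant
\cite{biz}, to few derivatives \cite{dia,def}, or to cubic vertices
\cite{hs}. Other work treats particular families, such as derivative
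couplings to scalars \cite{kim} and disformal couplings \cite{dom,ganz}. We
know of no counterpart of Horndeski's theorem for spinor fields.

Such a counterpart is proved here. Let us call a generally covariant
Lagrangian density {\it admissible} if its Euler-Lagrange equations are at
most of second order, and the equations for the fermion fields $y$ contain at
most first derivatives of $y$. Theorem 1 shows that the admissible densities
are, up to variationally trivial terms,
\[
L=\rho+\tfrac12R^{ab}\w B_{ab}+\chi(y)\,\e_{abcd}R^{ab}\w R^{cd}.
\]
Here $\rho$ and $B_{ab}$ are exterior polynomials in the tetrad forms $e^a$
and the covariant differentials $Dy$, and $B_{ab}$ obeys one linear algebraic
condition. For generic spinors we solve this condition.

The density of \cite{sard} leads to a Dirac equation without curvature.
Theorem 2 shows that every admissible density with this property has the
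gravitational equations
\begin{equation}
\tfrac12\e_{abcd}\,Q^b{}_f(y)\,e^f\w R^{cd}+\tau_a(e,y,Dy)=0, \qquad
Q_{ab}=Q_0\eta_{ab}+q_{ab}(y), \label{main}
\end{equation}
where $Q_0$ is a constant and $q_{ab}$ is symmetric. For $q=0$, these are the
Einstein equations with a first order source. Theorem 3 shows that always
$q=O(|y|^4)$, and that every equivariant polynomial tensor $q=O(|y|^4)$
occurs. For instance, one Weyl field with the current $J_a$ admits a quartic
interaction for which $q_{ab}=\lambda J_aJ_b$.

In the gauge form of these theories, the tetrad momenta are tied to the spin
current, as in \cite{sard}. This tie does not itself alter the Einstein
tensor. The alteration is present exactly when the tie acquires an additional
term proportional to the torsion (Section 6).

Several of our tools are known. The relation between first order variational
equations and exterior forms is treated in \cite{kru,hak}. Exterior
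polynomials were used to construct scalar-tensor theories in \cite{ezq}. The
form $\mu_a$ below is the spin energy potential of \cite{hehl}. Our results
concern the form of the field equations. We do not study their Cauchy
problem.

\section{Technical preliminary}

All calculations are local. A section of $S$ is given by an oriented coframe
$e^a$ and a $V$-valued function $y=(y^A)$, up to local $L_s$ transformations.
Until Section 7, $V$ is any finite-dimensional real $L_s$-module. Tensor
fields, such as a contorsion, may thus be included in $y$. Indices are moved
with the Minkowski metric $\eta$. By $D$ we mean the exterior covariant
derivative of the Levi-Civita connection, and $Dy^A=y^A_ce^c$.

Let $\La^p$ be the space of $p$-forms in the $e^a$ with constant
coefficients. We identify an element $Z=(Z^{ab})$ of the Lorentz algebra with
$\frac12Z_{ab}e^a\w e^b\in\La^2$. Its components in a basis of the algebra
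are $Z^I$, $I=1,\dots,6$. Put
\[
(Ze)^a=Z^a{}_be^b, \qquad \wt Z_{ab}=\tfrac12\e_{abcd}Z^{cd}, \qquad
Z\w Z'=(Z|Z')\vol=\e_{IJ}Z^IZ'^J\vol .
\]
The matrix $Z\wt Z$ is a nonzero constant multiple of $(Z|Z)$ times the
identity. The letter $F$ is reserved for simple forms $F=\xi\w u$. A
quadratic form on $\La^2$ which vanishes on all of them is a multiple of
$(Z|Z)$.

Let $\cR$ be the space of algebraic curvature tensors. It is an irreducible
$GL(4,\mathbb R)$-module, and so is spanned by the tensors $F^2=F\otimes F$.
A tensor $R\in\cR$ defines 2-forms $R^I$, or $R^{ab}$, with
$R^a{}_b\w e^b=0$. For $R=F^2$, they are $R^I=F^IF$. The quantities $y$,
$y^A_c$ and $R$ can be prescribed freely at a point. The addition of
$(\xi_\lambda x^\lambda)^3u\otimes u$ to the metric leaves them unchanged at
$x=0$, and changes $\nabla R$ by a nonzero multiple of
\begin{equation}
\xi\otimes(\xi\w u)^2. \label{dR}
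\end{equation}

We shall need four algebraic assertions.

\medskip
(i) {\it Let $\phi:\cR\to\La^p$, $p\leq3$, be a smooth map such that
$\xi\w\phi'(R)[(\xi\w u)^2]=0$ for all $R,\xi,u$. Then
$\phi(R)=\phi(0)+R^I\w\phi_I$ with $\phi_I\in\La^{p-2}$.}

\begin{proof}
The form $\phi''(R)[F^2,F'^2]$ has zero exterior product with every covector
in the planes of $F$ and $F'$. Two generic planes span $\La^1$, and $p\leq3$.
Hence $\phi''=0$. Let $\ell$ be the linear part of $\phi$. The form
$\ell(F^2)$ is divisible by $F$, so $\ell=0$ if $p\leq1$.

If $p=2$, then $\ell(F^2)=rF$, where $r$ is a rational function of $\xi,u$.
Both $F_{01}r$ and $F_{23}r$ are polynomials, and $F_{01}$, $F_{23}$ are
coprime. Thus $r$ is a polynomial. It is bilinear and skew, that is,
$r=F^I\phi_I$.

If $p=3$, we identify $\ell$ with the functional
$\xi\otimes R\mapsto\xi\w\ell(R)$ on $\La^1\otimes\cR$. By Pieri's rule
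\cite{fh}, this $SL(4,\mathbb R)$-module has two irreducible summands, of
dimensions 60 and 20. The functionals which obey the hypothesis form a proper
submodule of its dual. This submodule contains the nonzero submodule given by
the maps $R^I\w\phi_I$. The two therefore coincide.
\end{proof}

(ii) {\it Let $f$ be a smooth function on $\cR$ such that
$f''(R)[F^2,F'^2]=0$ whenever $(F|F')=0$. Then
\[
f''(R)[F^2,F'^2]=(F|F')\,c(F,F'), \qquad
f'''[F^2,F'^2,F''^2]=\gamma\,(F|F')(F'|F'')(F''|F),
\]
where $c$ is a symmetric bilinear form on $\La^2$ depending on $R$, and
$\gamma$ is a constant.}

\begin{proof}
We have $(\xi\w u|\xi'\w u')=\det(\xi,u,\xi',u')$. The determinant is
irreducible and changes sign, so it divides every polynomial which vanishes
on its real zeros. The quotient of $f''$ by it is linear in each of the four
covectors and skew in each pair. This gives the first formula. In the same
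way, $f'''$ is divisible by three distinct determinants and $f''''$ by six.
Both have degree 2 in each covector. The product of three determinants has
degree 2 in each covector, and that of six has degree 3. Hence the second
formula holds and $f''''=0$.
\end{proof}

The cubic polynomial which appears here is Lovelock's degenerate invariant;
see \cite{cris}.

\medskip
(iii) {\it A linear map $M:\La^2\to\La^p$, $p\leq3$, satisfies $F\w M(F)=0$
for all simple $F$ if and only if $M(Z)=(Ze)^a\w\mu_a$ with
$\mu_a\in\La^{p-1}$. The forms $\mu_a$ are unique.}

\begin{proof}
Sufficiency follows from $F\w(Fe)^a=0$. Let $M=0$ and put
$\mu(\xi)=\xi_a\mu^a$. Then $\xi\w\mu(u)=u\w\mu(\xi)$. Multiplication by
$\xi$ gives $u\w\xi\w\mu(\xi)=0$ for all $u$, whence $\xi\w\mu(\xi)=0$. Thus
$\xi\w\mu(u)$ is both symmetric and skew in $\xi,u$, and $\mu=0$.

We have obtained an injection of $SL(4,\mathbb R)$-modules
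$\La^3\otimes\La^{p-1}\to\La^2\otimes\La^p$. For $p=3$, it is onto. For
$p=0,1,2$, its cokernel is irreducible by Pieri's rule, of dimension 6, 20,
20 respectively. The solutions $M$ form a submodule which contains the image.
It does not contain $M(Z)=Z_{01}\beta$, where $\beta=1$, $e^2$, $e^2\w e^3$
respectively. So it equals the image.
\end{proof}

(iv) {\it Let $\nu_a:\La^2\to\La^1$ be linear maps with
$(Ze)^a\w\nu_a(Z)=0$ for all $Z$. There are unique symmetric tensors $s$ and
$q$ such that}
\[
\nu_a(Z)=s_{ab}(Ze)^b+\wt Z_{ab}q^b, \qquad q^b=q^b{}_ce^c .
\]

\begin{proof}
Write $\nu_a=N_a{}^be_b$. The hypothesis says that the matrix $ZN(Z)$ is
symmetric. For $Z=\xi\w u$, its image lies in the plane of $Z$, so
\[
ZN=\alpha\,\xi\otimes\xi-\beta(\xi\otimes u+u\otimes\xi)
+\gamma\,u\otimes u .
\]
The functions $\alpha,\beta,\gamma$ become polynomials in $\xi,u$ after
multiplication by $(Z^{01})^2$, and also by $(Z^{23})^2$. Hence they are
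polynomials, of bidegrees $(0,2)$, $(1,1)$, $(2,0)$. Write $\alpha=-s(u,u)$
with $s$ symmetric. Invariance under $u\mapsto u+t\xi$ gives
$\beta=-s(\xi,u)$ and $\gamma=-s(\xi,\xi)$. This means that $ZN=ZsZ$ for
simple $Z$. For arbitrary $Z$, the difference $ZN-ZsZ$ is then $(Z|Z)$ times
a constant symmetric matrix, so it equals $Z\wt Zq$. Both $s$ and $q$ are
determined by these equalities. It remains to cancel $Z$, which is
generically invertible.
\end{proof}

\section{Lagrangian formalism}

By a generally covariant Lagrangian density we mean a 4-form $L$ which
depends smoothly on a finite jet of $(e,y)$ and is invariant under local
$L_s$ transformations and orientation preserving local diffeomorphisms. It is
defined for all values of $y$ and of the derivatives. Its Euler-Lagrange
forms are given by
\[
\delta L=h^a\w\cE_a+v^A\cE_A+d(\ldots), \qquad h^a=\delta e^a,\quad
v^A=\delta y^A .
\]
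We write $L\simeq L'$ if these forms agree. As usual, normal coordinates and
radially parallel frames show that a covariant expression of first order in
$y$ and second order in $e$ is a smooth equivariant function of $y$, $y^A_c$
and $R$. If it is of first order in $e$, it does not depend on $R$.

Let $\cP=\oplus\,\cP^p$ be the exterior algebra over $C^\infty(V)$ generated
by the symbols $e^a$ and $Dy^A$. An element of degree $p\leq4$ which vanishes
on all fields is zero, because the $p$-planes in $\mathbb R^4\times V$ which
meet $V$ trivially are dense. The algebra $\cP$ has the antiderivations
\[
\dr_a=\frac{\dr}{\dr e^a}, \quad \iota_A=\frac{\dr}{\dr(Dy^A)}, \quad
\iota_y=y^A\iota_A, \quad j_Z=Z^Ij_I=(Zy)^A\iota_A, \quad
d_V=Dy^A\w\frac{\dr}{\dr y^A}.
\]
Since $De^a=0$ and $DDy=Ry$, we have $D=d_V+R^I\w j_I$ on equivariant
elements of $\cP$.

\begin{proposition}
Let $L$ be generally covariant, and let $\cE_A$ depend only on $y$, $y^A_c$
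and $R$. Then $L\simeq L_0+\rho(R)$, where $L_0=L|_{y\equiv0}$ and
$\rho:\cR\to\cP^4$ is smooth and equivariant. The form $\rho$ vanishes for
$y\equiv0$ and obeys $\iota_y\rho=0$. Moreover, $\cE_A=\iota_A\Omega$, where
\begin{equation}
\Omega=d_V\rho+R^I\w j_I\rho+e^c\w\rho'(R)[\nabla_cR] \label{Om}
\end{equation}
does not depend on $\nabla R$. If $\cE_A$ does not depend on $R$, neither do
$\rho$ and $\Omega$.
\end{proposition}

\begin{proof}
Fix the coframe and put $\cE_A=E_A\vol$. The linearization of $E_A$ in $y$ is
formally self-adjoint, so $\dr E_A/\dr y^B_c$ is skew in $A,B$. The
derivative
\[
\dr^mE_A/\dr y^{B_1}_{c_1}\cdots\dr y^{B_m}_{c_m}
\]
is then skew in $A,B_1,\dots,B_m$. Hence it is skew in $c_1,\dots,c_m$ and
vanishes for $m>4$. Taylor's formula gives $\cE_A=\iota_A\Omega$ with a
unique $\Omega=\Omega(R)\in\cP^5$. By uniqueness, $\Omega$ is equivariant.
Put
\[
\rho=\int_0^1(\iota_y\Omega)(ty,tDy)\frac{dt}t=\int_0^1y^A\cE_A[e,ty]\,dt .
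\]
This form vanishes for $y\equiv0$, and $\iota_y\rho=0$. Integration of
$dL[e,ty]/dt$ over $t$ shows that $L\simeq L_0+\rho$.

For a fixed coframe, $\rho$ is an ordinary 4-form on the space of the
variables $(x,y)$. By Cartan's formula for the Lie derivative, its
Euler-Lagrange forms in $y$ are $\iota_Ad\rho$. Uniqueness of $\Omega$ gives
$\Omega=d\rho$, which is (\ref{Om}).
\end{proof}

The splitting $L_0+\rho$ is of the type considered by Anderson \cite{and}.

If $L$ has second order equations, so has $L_0$. Lovelock's theorem then
gives
\begin{equation}
L_0\simeq L_{HE}+{\rm const}\cdot\vol, \qquad
L_{HE}=\tfrac14Q_0\,\e_{abcd}\,e^a\w e^b\w R^{cd}. \label{HE}
\end{equation}
No reflection invariance is needed for this. Indeed, the forms $\cE_a(R)$ of
$L_0$ obey the Noether identity $D\cE_a=0$. By (\ref{dR}) and (i), they are
affine in the 2-forms $R^I$. Equivariance leaves only
$\e_{abcd}e^b\w e^c\w e^d$ and $\e_{abcd}e^b\w R^{cd}$, since
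$R_{ab}\w e^b=0$.

\section{Second order field equations}

Given forms $B_I$, we write $B(Z)=Z^IB_I$.

\begin{theorem}
A generally covariant Lagrangian density is admissible if and only if it is
equivalent to
\begin{equation}
L=\rho+R^I\w B_I+\chi(y)\,\e_{IJ}R^I\w R^J, \label{gen}
\end{equation}
where $\rho\in\cP^4$ and $\chi\in C^\infty(V)$ are invariant, the family
$B_I\in\cP^2$ is equivariant, and
\begin{equation}
F\w j_FB(F)=0 \qquad\mbox{for all simple } F. \label{star}
\end{equation}
\end{theorem}

\begin{proof}
Let $L$ be admissible. The density (\ref{HE}) has the required form, so we
may subtract it and take $L=\rho(R)$ from Proposition 1. The expression
(\ref{Om}) is unchanged when (\ref{dR}) is added to $\nabla R$. Hence
assertion (i) applies to the coefficient in $\rho(R)$ of each monomial of
positive degree in $Dy$. We obtain
\begin{equation}
L=\rho(0)+R^I\w B_I+f(y,R)\vol, \qquad f=O(|R|^2), \qquad f(0,R)=0.
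\label{pre}
\end{equation}
The forms $B_I$ are not unique. We fix them by a Lorentz equivariant linear
right inverse of the map $(\phi_I)\mapsto R^I\w\phi_I$, which exists by
complete reducibility. It does not act on $y$ or $Dy$. So the $B_I$ are
smooth and equivariant, and $\iota_yB_I=0$.

The field equations are of second order exactly when their linearization at
every field is so. We read this off from the second variation. The sign
$\equiv$ will mean equality up to exact forms and up to terms with at most
two derivatives in total on the variations $(h,v)$ and $(h',v')$. Let $w^I$
be the variation of the Levi-Civita connection. Then
\begin{equation}
Dh^a+w^a{}_b\w e^b=0, \qquad \delta R^I=Dw^I, \qquad \delta Dy=Dv+wy.
\label{var}
\end{equation}
At a covector $\xi$, the symbol of $w$ is a multiple of $\xi$ if $h_{ab}$ is
skew. Such variations contribute to none of the symbols below. For
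$h_{ab}=u_au_b$, the symbols of $w^I$ and $Dw^I$ are $-F^Iu$ and $-F^IF$,
where $F=\xi\w u$.

The fourth order symbol of the second variation of (\ref{pre}) is
$f''[F^2,F'^2]$, where $F'=\xi\w u'$. Every pair of simple forms with
$(F|F')=0$ arises in this way. Thus assertion (ii) applies, with
$c=c(y,R)$ and $\gamma=\gamma(y)$, and
\begin{eqnarray*}
\delta\delta'L&\equiv&c_{IJ}Dw^I\w Dw'^J
+Dw^I\w(Dv'^A\w\iota_AB_I+w'^J\w j_JB_I)\\
&&+\,Dw'^I\w(Dv^A\w\iota_AB_I+w^J\w j_JB_I).
\end{eqnarray*}
The operator $DD$ is algebraic. Integration by parts therefore removes the
terms with $Dv$ and $Dv'$. It also gives
\begin{eqnarray*}
c_{IJ}Dw^I\w Dw'^J&\equiv&Dw^I\w w'^J\w Dc_{IJ},\\
Dw'^I\w w^J\w j_JB_I&\equiv&Dw^J\w w'^I\w j_JB_I.
\end{eqnarray*}
Consequently,
\[
\delta\delta'L\equiv Dw^I\w w'^J\w C_{IJ}, \qquad
C_{IJ}=Dc_{IJ}+j_IB_J+j_JB_I .
\]
The third order symbol vanishes if and only if
$\xi\w u\w u'\w C(F,F')=0$ for all $\xi,u,u'$. This is equivalent to
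\begin{equation}
F\w C(F,F)=0 \qquad\mbox{for all simple } F. \label{crit}
\end{equation}
In one direction, put $u'=u+tu''$, divide by $t$ and let $t\to0$. In the
other, apply (\ref{crit}) to the simple forms $F$, $F'$ and $F+F'$.

Now add $\zeta\otimes F''^2$, where $F''=\zeta\w u''$, to $\nabla R$. By
(ii), the left side of (\ref{crit}) changes by $\gamma(F|F'')^2F\w\zeta$.
Hence $\gamma=0$. It follows that $c$ depends on $y$ alone, that
$f\vol=\frac12c_{IJ}R^I\w R^J$, and that (\ref{crit}) is an equality in
$\cP^3$. Apply $\iota_y$ to it. Since $\iota_yB_I=0$, we get
\[
y^A\frac{\dr}{\dr y^A}\,c(F,F)=0 .
\]
But $c$ vanishes at $y=0$. So $c(F,F)=0$ for all $y$ and all simple $F$, that
is, $c_{IJ}=2\chi(y)\e_{IJ}$. The condition (\ref{crit}) now becomes
(\ref{star}).

Conversely, let $L$ be given by (\ref{gen}) and (\ref{star}). Since $DR^I=0$,
we have $\cE_A=\iota_A(d_V+R^I\w j_I)L$, which is of first order in $y$. The
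fourth order symbol vanishes and (\ref{crit}) holds. So all the equations are
of second order.
\end{proof}

As test cases, consider the following couplings. Every density
$f^{abcd}(y)R_{abcd}\vol$ is admissible. So is
$f(y)\e_{abcd}R^{ab}\w e^c\w DJ^d$ for any vector $J^d(y)$, because
$\wt FF=0$. On the other hand, let $J^d$ be the current of a Weyl field
$\psi$, and replace $DJ^d$ by
$i(\bar\psi\sigma^dD\psi-D\bar\psi\sigma^d\psi)$. This couples the Einstein
tensor to the canonical energy-momentum tensor. Now $j_FB(F)$ is proportional
to $e_c(\wt F\wt FJ)^c$, and (\ref{star}) fails for $F=e^1\w e^2$.

The condition (\ref{star}) can be solved wherever the matter fields single
out a Lorentz frame. Let $U\subset V$ be an invariant open set carrying an
equivariant family of 1-forms $\varpi^I=\varpi^I_A(y)Dy^A$ with
$j_Z\varpi^I=Z^I$. For instance, let $Y$ be the $2\times2$ matrix whose
columns are two left-handed spinors contained in $y$. One can take the set
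$z=\det Y\neq0$ and the traceless part $\varpi$ of $DY\,Y^{-1}$.

\begin{proposition}
Over $U$, the densities given by (\ref{gen}) and (\ref{star}) are, up to
equivalence, exactly
\begin{equation}
\rho+\e_{IJ}R^I\w\varpi^J\w\vartheta, \label{reg}
\end{equation}
where $\rho$ is any invariant element of $\cP^4$ over $U$, and
$\vartheta=\vartheta_A(y)Dy^A$ is any invariant form with $j_Z\vartheta=0$.
\end{proposition}

\begin{proof}
The density (\ref{reg}) obeys (\ref{star}), since $(F|F)=0$. Conversely,
subtract $d(\chi\e_{IJ}R^I\w\varpi^J)$ from (\ref{gen}). This removes the
term quadratic in $R$. The new $B_I$ still obey (\ref{star}), by the
criterion (\ref{crit}).

The part of $j_ZB(Z)$ which contains $Dy$ vanishes for simple $Z$, so it is
$(Z|Z)\vartheta$. From $j_Zj_Z=0$ we get $j_Z\vartheta=0$. Let
$C^0(Z)\in\La^1$ be the other part. By (\ref{star}), $C^0(F)$ lies in the
plane of $F$. Apply assertion (i) to the linear map $F^2\mapsto *C^0(*F)$,
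where $*$ is the Hodge operator. It gives $C^0(F)=(Fe)^am_a(F)$ with linear
functions $m_a$. A remainder proportional to $(Z|Z)$ has the same form, by
the formula for $Z\wt Z$. Thus, with an equivariant choice of $m_a$,
\[
j_ZB(Z)=(Z|Z)\vartheta+(Ze)^am_a(Z).
\]
The forms
\[
B'(Z)=B(Z)-(Z|\varpi)\w\vartheta+(Ze)^a\w m_a(\varpi)
\]
satisfy $j_IB'_J+j_JB'_I=0$. The last term does not contribute to
$R^I\w B'_I$, because $R^a{}_b\w e^b=0$.

Over $U$, complete the $\varpi^I$ to a set of generators of $\cP$ by 1-forms
annihilated by all $j_I$. Then $j_I=\dr/\dr\varpi^I$. The part of $B'$ of
degree $n$ in $\varpi$ obeys $j_I(\varpi^J\w B'_J)=(n+1)B'_I$. Hence
$B'_I=j_I\beta$ with an invariant 3-form $\beta$, and
$R^I\w B'_I=d\beta-d_V\beta\simeq-d_V\beta$.
\end{proof}

If $\vartheta\neq0$, the fermion equations of (\ref{reg}) contain the
Gauss-Bonnet form, so this density has no first order equivalent. For one
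Dirac field, the orbits in $U$ are the level sets of $z$, and
$\vartheta={\rm Re}(g(z,\bar z)dz)$. In this case, the admissible densities
on $U$ are the first order exterior polynomials together with one exceptional
family, labelled by a complex function $g$.

\section{Dirac equations without curvature}

\begin{theorem}
The forms $\cE_A$ of a generally covariant density $L$ are of first order in
both $e$ and $y$ if and only if $L\simeq L_0+\rho$, where $L_0$ depends on
$e$ alone, and $\rho\in\cP^4$ is an invariant form with
\begin{equation}
j_Z\rho=-(Ze)^a\w\mu_a, \qquad \mu_a\in\cP^2 . \label{mu}
\end{equation}
In this case, there are unique equivariant symmetric tensors $s(y)$ and
$q(y)$ such that
\begin{equation}
j_Z\mu_a=s_{ab}(Ze)^b+\wt Z_{ab}q^b, \label{nu}
\end{equation}
and the Euler-Lagrange forms of $\rho$ are
\begin{equation}
\cE_A=\iota_Ad_V\rho, \qquad
\cE_a=\tfrac12\e_{abcd}\,q^b\w R^{cd}+\dr_a\rho+d_V\mu_a . \label{EL}
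\end{equation}
If $L$ is also admissible, one can take $L_0=L_{HE}$. The gravitational
equations are then (\ref{main}) with $\tau_a=\dr_a\rho+d_V\mu_a$.
\end{theorem}

\begin{proof}
By Proposition 1, both $\rho$ and $\Omega=d_V\rho+R^I\w j_I\rho$ are
independent of $R$. Taking $R=F^2$, we get $F\w j_F\rho=0$. Assertion (iii),
applied to the coefficient of each monomial in $Dy$, gives (\ref{mu}). The
forms $\mu_a$ are unique, and hence smooth and equivariant. Conversely,
(\ref{mu}) and $R^a{}_b\w e^b=0$ imply $R^I\w j_I\rho=0$, so that
$\cE_A=\iota_Ad_V\rho$.

Applying $j_Z$ to (\ref{mu}), we obtain $(Ze)^a\w j_Z\mu_a=0$. For generic
$Z$, the four forms $(Ze)^a$ are independent. So $j_Z\mu_a$ contains no $Dy$,
and (\ref{nu}) follows from (iv).

By (\ref{var}) and (\ref{mu}), the variation of $\rho$ at fixed $y$ is
\[
h^a\w\dr_a\rho+w^I\w j_I\rho=h^a\w\dr_a\rho+Dh^a\w\mu_a
=h^a\w(\dr_a\rho+D\mu_a)+d(h^a\w\mu_a).
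\]
Here $D\mu_a=d_V\mu_a+R^I\w j_I\mu_a$. Substitute (\ref{nu}). The term with
$s$ vanishes because $R^b{}_c\w e^c=0$, and (\ref{EL}) results. The last
statement follows from (\ref{HE}), with the cosmological term included in
$\rho$.
\end{proof}

In tensor notation, the first term of (\ref{main}) is a constant multiple of
\[
\e^{acdf}\e^{bghi}\,Q_{cg}R_{dfhi}.
\]
For $R=F^2$, this is proportional to $\wt FQ\wt F$. So $Q$ is determined by
the Euler-Lagrange forms, and a nonzero $q$ cannot be moved into $\tau_a$.

The principal symbol of (\ref{main}) is proportional to
$\e^{acdf}\e^{bghi}Q_{cg}\xi_d\xi_hh_{fi}$. It does not contain $\eta$. For
nondegenerate $Q$, it is therefore the symbol of the linearized Einstein
tensor of the metric $Q$, up to a factor. Its kernel exceeds the gauge
variations exactly on the cone
\begin{equation}
(Q^{-1})^{ab}\xi_a\xi_b=0 . \label{cone}
\end{equation}

As a test case, let $\rho$ be affine in $Dy$, like the Dirac density $L_D$.
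Then (\ref{mu}) holds automatically, by (iii) with $p=3$. The forms $\mu_a$
contain no $Dy$, so $s=q=0$, and $\tau_a$ is the Belinfante-Rosenfeld source.
No generally covariant density affine in $Dy$ modifies the Einstein tensor.

\section{Gravitational constraints}

To compare with \cite{sard}, let us give the theories of Theorem 2 a gauge
form. Let $k$ be an independent Lorentz connection with the curvature
${\cal F}^{ab}$ and the torsion $T^a$. A superscript $k$ on an element of
$\cP$ means that $Dy$ is replaced with the covariant differential of $k$.
Given $L=L_{HE}+\rho$, we introduce the first order density
\[
L'=\tfrac14Q_0\e_{abcd}\,e^a\w e^b\w{\cal F}^{cd}+\rho^k+T^a\w\mu_a^k
-\tfrac12s_{ab}T^a\w T^b .
\]
Its multimomenta conjugate to $e^a$ and $y^A$ are the forms
$p_a=\dr L'/\dr(de^a)$ and $p_A=\dr L'/\dr(dy^A)$.

\begin{proposition}
Where $\det Q\neq0$, the field equations of $L'$ are equivalent to $T^a=0$
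together with those of $L$. The Legendre morphism of $L'$ obeys
\begin{equation}
(Ze)^a\w p_a+(Zy)^Ap_A=\wt Z_{ab}\,T^a\w q^b \label{con}
\end{equation}
for all $Z$. The right side vanishes identically if and only if $q=0$.
\end{proposition}

\begin{proof}
Let $K$ be the difference of $k$ and the Levi-Civita connection, so that
$T^a=K^a{}_b\w e^b$. The superscript $k$ is the exponential of the derivation
$K^I\w j_I$. By (\ref{mu}) and (\ref{nu}),
\[
\mu_a^k=\mu_a+\nu_a, \qquad
\rho^k=\rho-T^a\w\mu_a-\tfrac12T^a\w\nu_a, \qquad
\nu_a=s_{ab}T^b+\wt K_{ab}\w q^b .
\]
Invariance of $\e_{abcd}$ gives
$\e_{abcd}e^a\w e^b\w K^c{}_f\w K^{fd}=2T^a\w\wt K_{ab}\w e^b$, while the
term with $DK$ is exact. Therefore
\[
L'\simeq L+\tfrac12T^a\w\wt K_{ab}\w Q^b{}_ce^c .
\]
With $K_{ab}=K_{abc}e^c$, the last term is a constant multiple of
\[
\e^{abcd}\e^{fghi}K_{agf}K_{cdh}Q_{bi}\,\vol .
\]
This quadratic form in $K$ does not contain $\eta$. For $Q=\eta$ it is
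nondegenerate: this is the classical fact that the Palatini equation forces
zero torsion. Every nondegenerate $Q$ is brought to $\eta$ by an element of
$GL(4,\mathbb C)$. So the equation for $K$ is $K=0$, and the other equations
become those of $L$.

The multimomenta are
\[
p_a=\mu^k_a-s_{ab}T^b, \qquad p_A=(\iota_A\rho)^k+T^a\w(\iota_A\mu_a)^k .
\]
Substitution of (\ref{mu}) and (\ref{nu}) gives (\ref{con}). Its right side
vanishes for all $Z$ only if $T^a\w q^b=T^b\w q^a$. For arbitrary 2-forms
$T^a$, this forces $q=0$.
\end{proof}

In pure gravity, the constraint is $p_a=0$. For $q=0$, it is deformed into
the relation $(Ze)^a\w p_a+(Zy)^Ap_A=0$. By (iii), this relation expresses
all the tetrad momenta through the spin current. It is the covariant
counterpart of the constraint in \cite{sard}, and it leaves the Einstein
tensor unchanged. The Einstein tensor changes exactly when the torsion term
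in (\ref{con}) is present.

\section{Fermion-gravitation complex}

It remains to find which tensors $q$ occur. Let
$V=\mathbb C^2\otimes\mathbb C^N$, so that $y$ consists of $N$ left-handed
spinors $y^i$. This covers any collection of Weyl, Majorana and Dirac fields.
One Dirac field corresponds to $N=2$.

We identify the complexified Minkowski space with
$\mathbb C^2\otimes\overline{\mathbb C}{}^2$, and denote the invariant skew
forms on both factors by $\langle\cdot,\cdot\rangle$. An element $Z$ acts as
$Z_++Z_-$, where $Z_+$ and $Z_-$ act on the first and the second factor. We
have $\wt Z=\pm i(Z_+-Z_-)$, the sign depending on the orientation. The
expression $\langle Z\alpha,\beta\rangle$ is symmetric in the spinors
$\alpha,\beta$. Let $[\alpha,\bar\alpha]=(\alpha\otimes\bar\alpha)^ae_a$. The
equality
\begin{equation}
[\alpha,\bar\alpha]\w[\beta,\bar\beta]
=\langle\alpha,\beta\rangle\overline W(\bar\alpha,\bar\beta)
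+\langle\bar\alpha,\bar\beta\rangle W(\alpha,\beta) \label{W}
\end{equation}
for four independent spinors defines the usual self-dual and anti-self-dual
2-forms $W$ and $\overline W$, symmetric in their arguments.

\begin{theorem}
Let $V=\mathbb C^2\otimes\mathbb C^N$.

(a) The tensor $q$ of Theorem 2 always satisfies $q=O(|y|^4)$.

(b) Every equivariant polynomial symmetric tensor $q=O(|y|^4)$ belongs to an
admissible density $L_{HE}+L_D+\rho$ whose fermion equations contain no
curvature. Here $\rho$ is polynomial, quadratic in $Dy$, and at least quartic
in the fermion fields.
\end{theorem}

\begin{proof}
(a) By (\ref{mu}), we have $j_{Z'}j_Z\rho=(Ze)^a\w j_{Z'}\mu_a$. In view of
the uniqueness in (iii) and (iv), $q$ is a linear function of
$j_Ij_J\rho_2$, where $\rho_2$ is the part of $\rho$ quadratic in $Dy$. The
coefficients of $\rho_2$ are even in $y$, because $-1\in L_s$. Each $j_I$
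supplies one factor $y$. So it suffices to show that these coefficients
vanish at $y=0$.

Their value there is an invariant element of $\La^2\otimes\La^2V^*$. By the
Clebsch-Gordan rule, it is $\lambda_{ij}W(Dy^i,Dy^j)+{\rm c.c.}$ with skew
$\lambda_{ij}$. By Schur's lemma, $F\w W(\alpha,\beta)$ is a nonzero constant
multiple of $\langle F_+\alpha,\beta\rangle\vol$. The part of the equality
$F\w j_F\rho_2=0$ which is linear in $y$ and contains the $Dy^j$ thus reads
\[
\lambda_{ij}\langle F_+F_+y^i,Dy^j\rangle=0 .
\]
For $F=e^1\w e^2$, the matrix $F_+F_+$ is a nonzero scalar. Hence
$\lambda_{ij}=0$.

(b) The relations (\ref{mu}) and (\ref{nu}) are linear over the ring of
invariant polynomials. We may therefore work with complex forms, take real
parts at the end, and add $L_D$, for which $q=0$. Put
\[
\rho=\tfrac12\rho_{AB}\w Dy^A\w Dy^B, \qquad \mu^a=\mu^a_B\w Dy^B,
\]
and write $\rho(u,v)=\rho_{AB}u^Av^B\in\La^2$ and
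$\mu^a(v)=\mu^a_Bv^B\in\La^1$ for $u,v\in V$. The condition (\ref{mu})
becomes
\begin{equation}
\rho(Zy,v)=e_a\w(Z\mu(v))^a, \label{test}
\end{equation}
and $q$ is read off from $j_Z\mu=-\mu(Zy)$. We give three solutions.

{\it First solution.} Let $\psi$ be a linear combination of the $y^i$, and
$\bar\phi$ one of the $\bar y^i$. For $v\in V$, write $v_1=\psi(v)$ and
$v_2=\bar\phi(v)$. Put
\begin{eqnarray}
\rho(u,v)&=&\langle u_1,v_1\rangle\overline W(\bar\phi,\bar\phi)
-\langle u_2,v_2\rangle W(\psi,\psi)
+([v_1,u_2]-[u_1,v_2])\w[\psi,\bar\phi], \label{first}\\
\mu(v)&=&(v_1\otimes\bar\phi-\psi\otimes v_2)\,[\psi,\bar\phi]. \nonumber
\end{eqnarray}
The right side of (\ref{test}) is
\[
([Zv_1,\bar\phi]+[v_1,Z\bar\phi]-[Z\psi,v_2]-[\psi,Zv_2])\w[\psi,\bar\phi].
\]
By (\ref{W}), its first and last terms are
$\langle Z\psi,v_1\rangle\overline W(\bar\phi,\bar\phi)$ and
$-\langle Z\bar\phi,v_2\rangle W(\psi,\psi)$. So (\ref{test}) holds. With
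$l=\psi\otimes\bar\phi$, we have $\mu(Zy)=((Z_+-Z_-)l)\,l_be^b$. Thus $q$ is
a nonzero multiple of $l\otimes l$.

{\it Second solution.} For an endomorphism $M$ of the complexified Minkowski
space, put $\{M\}=e_a\w(Me)^a$. This form vanishes if $M$ is symmetric. Let
$2\times2$ matrices act on the first spinor factor. If such a matrix $M$ is
traceless, then $M$ and $Z_-$ are commuting skew endomorphisms, and
$\{Z_-M\}=0$.

Let $Y$ be a $2\times2$ matrix whose columns are linear combinations of the
$y^i$, and $Y_v$ its value on $v\in V$. Denote the adjugate by $\#$ and put
\[
z=\det Y, \qquad \Theta(v)=Y_vY^\#-\tfrac12dz(v).
\]
The matrix $\Theta(v)$ is traceless, and
\[
\Theta(Zy)=zZ_+, \qquad dz(Zy)=0, \qquad YY_v^\#=\tfrac12dz(v)-\Theta(v).
\]
Take
\[
\rho(u,v)=\{\Theta(u)\Theta(v)\}, \qquad \mu(v)=z\Theta(v)e .
\]
The form $\rho$ is skew, because traceless $2\times2$ matrices have a scalar
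anticommutator. Both sides of (\ref{test}) equal $z\{Z_+\Theta(v)\}$. Since
$\mu(Zy)=z^2Z_+e$ and $2Z_+=Z\mp i\wt Z$, the tensor $q$ is a nonzero
multiple of $z^2\eta$.

{\it Third solution.} Let $z'$ and $\Theta'$ come from another such matrix
$Y'$. The conjugate $\overline\Theta{}'$ acts on the second spinor factor.
Take
\begin{eqnarray*}
\rho(u,v)&=&\bar z'\{Y_uY_v^\#\}+\tfrac12dz(v)\{\overline\Theta{}'(u)\}
-\tfrac12dz(u)\{\overline\Theta{}'(v)\},\\
\mu(v)&=&\bar z'\,YY_v^\#e .
\end{eqnarray*}
The form $\rho$ is skew, because $Y_uY_v^\#+Y_vY_u^\#$ is a scalar. Both
sides of (\ref{test}) equal
\[
\bar z'\{Z_+YY_v^\#\}+\tfrac12\bar z'dz(v)\{Z_-\}.
\]
Since $\mu(Zy)=-z\bar z'Z_+e$, the tensor $q$ is a nonzero multiple of
$z\bar z'\eta$.

These solutions and their conjugates suffice. Indeed, the complexification of
$L_s$ is $SL(2,\mathbb C)\times SL(2,\mathbb C)$. By the first fundamental
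theorem of invariant theory \cite{weyl}, its invariants are generated by
$z_{ij}=\langle y^i,y^j\rangle$ and $\bar z_{ij}$. By the same theorem, the
traceless symmetric equivariant tensors are generated over the invariants by
the products of $y^i\otimes y^j+y^j\otimes y^i$ with
$\bar y^m\otimes\bar y^n+\bar y^n\otimes\bar y^m$. These products are
polarizations of $l\otimes l$.

The trace of $q=O(|y|^4)$ is a combination, with invariant coefficients, of
$z_{ij}z_{mn}$, $z_{ij}\bar z_{mn}$ and $\bar z_{ij}\bar z_{mn}$. The third
solution gives $z_{ij}\bar z_{mn}$. Polarization of the second gives
\[
z_{ij}z_{mn}-z_{in}z_{jm}, \qquad z_{ij}z_{mn}-z_{im}z_{nj}.
\]
By the Pl\"ucker relation $z_{ij}z_{mn}+z_{im}z_{nj}+z_{in}z_{jm}=0$, their
sum is $3z_{ij}z_{mn}$. Conjugation gives the remaining products.
\end{proof}

As in \cite{sard}, we have used commuting spinors. Theorems 1--3 carry over
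to polynomial densities of anticommuting spinors. A term of degree $n$ in
such fields is the same as an alternating $n$-linear expression in $n$
commuting copies of them. One applies the theorems to $V^{\oplus n}$ and
takes the alternating $n$-linear part. This operation commutes with
variation, $d_V$ and $j_Z$.

The simplest modified theory has one commuting Weyl field $\psi$ with the
current $J=\psi\otimes\bar\psi$. For $\bar\phi=\bar\psi$, the form $\rho$ in
(\ref{first}) is purely imaginary. With a suitable sign, the real density
$L_{HE}+L_D\pm i\lambda\rho$ has a first order Weyl equation without
curvature, and the gravitational equations
\[
\tfrac12\e_{abcd}\,(Q_0e^b+\lambda J^bJ_fe^f)\w R^{cd}+\tau_a(e,\psi,D\psi)=0 .
\]
Since $J$ is null, the tensor $Q$ is nondegenerate for every $\psi$ when
$Q_0\neq0$. The characteristic cone (\ref{cone}) of gravitational waves is
\[
Q_0\,\eta^{ab}\xi_a\xi_b=\lambda\,(J^a\xi_a)^2 .
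\]
For $\lambda\neq0$, it differs from the light cone of the tetrad field
wherever the fermion field is nonzero.

\begin{thebibliography}{99}

\bibitem{sard} G. Sardanashvily, Gravity as a Higgs field. II.
Fermion-gravitation complex, arXiv preprint (July 1994).

\bibitem{sard2} G. Sardanashvily, Covariant spin structure,
arXiv:gr-qc/9711043.

\bibitem{bg} J.-P. Bourguignon and P. Gauduchon, Spineurs, op\'erateurs de
Dirac et variations de m\'etriques, {\it Commun. Math. Phys.} {\bf 144}
(1992) 581.

\bibitem{mn} O. M\"uller and N. Nowaczyk, A universal spinor bundle and the
Einstein-Dirac-Maxwell equation as a variational theory, arXiv:1504.01034.

\bibitem{mat} P. Matteucci, Einstein-Dirac theory on gauge-natural bundles,
arXiv:gr-qc/0201079.

\bibitem{lov} D. Lovelock, The four-dimensionality of space and the Einstein
tensor, {\it J. Math. Phys.} {\bf 13} (1972) 874.

\bibitem{horn} G. W. Horndeski, Second-order scalar-tensor field equations in
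a four-dimensional space, {\it Int. J. Theor. Phys.} {\bf 10} (1974) 363.

\bibitem{and} I. M. Anderson, The principle of minimal gravitational
coupling, {\it Arch. Rational Mech. Anal.} {\bf 75} (1981) 349.

\bibitem{biz} C. Bizdadea et al., No multi-graviton theories in the presence
of a Dirac field, arXiv:0704.2321.

\bibitem{dia} D. Diakonov, A. Tumanov and A. Vladimirov, Low-energy general
relativity with torsion: a systematic derivative expansion, arXiv:1104.2432.

\bibitem{def} C. Deffayet and S. Garcia-Saenz, Degeneracy, matter coupling,
and disformal transformations in scalar-tensor theories, arXiv:2004.11619.

\bibitem{hs} M. Hertzberg and M. Sandora, General relativity from causality,
arXiv:1702.07720.

\bibitem{kim} R. Kimura, Y. Sakakihara and M. Yamaguchi, Ghost-free
scalar-fermion interactions, arXiv:1805.10963.

\bibitem{dom} G. Dom\`enech, A. Ganz and A. Tsabodimos, On the consistent
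disformal couplings to fermions, arXiv:2510.07419.

\bibitem{ganz} A. Ganz and A. Tsampodimos, Hamiltonian analysis of
disformally coupled fermions in scalar-tensor theories, arXiv:2610.17501.

\bibitem{kru} D. Krupka, On a class of variational problems defined by
polynomial Lagrangians, {\it Arch. Math. (Brno)} {\bf 12} (1976) 99.

\bibitem{hak} A. Hakov\'a and O. Krupkov\'a, Variational first-order partial
differential equations, {\it J. Differential Equations} {\bf 191} (2003) 67.

\bibitem{ezq} J. M. Ezquiaga, J. Garc\'{\i}a-Bellido and M. Zumalac\'arregui,
Towards the most general scalar-tensor theories of gravity: a unified
approach in the language of differential forms, arXiv:1603.01269.

\bibitem{hehl} F. Hehl, J. McCrea, E. Mielke and Y. Ne'eman, Metric-affine
gauge theory of gravity, {\it Phys. Rep.} {\bf 258} (1995) 1.

\bibitem{fh} W. Fulton and J. Harris, {\it Representation Theory}
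(Springer, New York, 1991).

\bibitem{cris} M. Crisostomi, K. Noui, C. Charmousis and D. Langlois, Beyond
Lovelock gravity: higher derivative metric theories, arXiv:1710.04531.

\bibitem{weyl} H. Weyl, {\it The Classical Groups} (Princeton University
Press, Princeton, 1946).

\end{thebibliography}

\end{document}
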